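# A short proof that the elliptic cocenter is contained in the rigid cocenter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciubotaru and He proved that the elliptic cocenter of a reductive $p$-adic group is contained in its rigid cocenter, both over $\mathbb Z[1/p]$ and modulo the kernel of the trace map. We give a short, self-contained proof of both statements, for local fields of any characteristic. The main step is a change of variables on Deligne's partition of the group by contracted parabolic subgroups.

## 1. Introduction

Let $F$ be a nonarchimedean local field of residual characteristic $p$, with uniformizer $\varpi$ of valuation $1$. Let $G$ be the group of $F$-points of a connected reductive $F$-group. Fix a minimal parabolic subgroup and a Levi factor of it. Throughout, $P=MN$ is a standard parabolic subgroup with its standard Levi decomposition, and $MN^-$ is its opposite.

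Let $\Lambda$ be a commutative $\mathbb Z[1/p]$-algebra. We use the following notation.

- $H(G)=C_c^\infty(G,\Lambda)$ is the Hecke algebra, and $\bar H(G)=H(G)/[H(G),H(G)]$ is its cocenter.
- $r_P:\bar H(G)\to\bar H(M)$ is the restriction, or constant term, map (see §2).
- $G^{\rm rig}$ is the set of elements of $G$ that are compact modulo the center. It is open and closed (Lemma 3).
- If $\Lambda$ is a field, $\mathcal K(G)\subset\bar H(G)$ consists of the classes with trace zero on every irreducible admissible representation. The reduced cocenter is $\bar H(G)/\mathcal K(G)$.

**Theorem 1.** *Let $f\in\bar H(G)$.*

*(a) If $r_Pf=0$ for all $P\ne G$, then $f=1_{G^{\rm rig}}f$.*

*(b) Let $\Lambda$ be an infinite field. If $r_Pf\in\mathcal K(M)$ for all $P\neq G$, then $f-1_{G^{\rm rig}}f\in\mathcal K(G)$.*

Here $1_Xf$ is the pointwise product with the characteristic function of $X$.

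The rigid cocenter consists of the classes represented by functions supported on $G^{\rm rig}$ [CH, Introduction and §6.1]. So (a) for $\Lambda=\mathbb Z[1/p]$ is the inclusion $\bar H^{\rm ell}\subset\bar H^{\rm rig}$. Part (b), for an algebraically closed field $R$ of characteristic $\ne p$, is the inclusion $\bar H_R^{\rm ell,red}\subset\bar H_R^{\rm rig,red}$. These two inclusions are the main theorem of Ciubotaru and He [CH, Theorem 4.4].

### Previous proofs

The proof in [CH] has three stages.

1. He's Newton decomposition [He1], which rests on the theorem of He and Nie on minimal length elements in affine Weyl groups [HN].
2. The construction of induction maps on Newton components, their surjectivity, and their compatibility with traces [He2]. This uses $P$-alcove elements and Iwahori–Matsumoto generators of the cocenter.
3. A Mackey-type formula in the cocenter [CH, Proposition 4.1].

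The appendix of [CH] gives a second proof of the reduced statement when $\operatorname{char}F=0$. It follows Clozel's integration formula [Cl], which Dat [Da] had applied to the complex cocenter. It uses Vignéras and Waldspurger's modular version of Harish-Chandra's theorem on characters, and it does not give the integral statement. I know of no other proof of the full theorem. He's recent work on the trace kernel [He3] also builds on stages 1 and 2.

### What is new

The contribution of this paper is the proof, which needs none of the three stages. Put
$$M^+=\{m\in M^{\rm rig}:\text{ all eigenvalues of }\operatorname{Ad}m\text{ on }\mathfrak n=\operatorname{Lie}N\text{ have absolute value}<1\}.$$
As a topological $G$-space, $G$ is the disjoint union of the induced spaces $G\times^MM^+$. Taking coinvariants gives $\bar H(G)\cong\bigoplus_P\bar H(M^+)$. A change of variables on $N$ shows that the $P$-component of $f$ is, up to a unit, the restriction of $r_Pf$ to $M^+$. This proves (a) over every $\Lambda$ (§§3–4). Part (b) follows from two short trace computations and an induction (§§5–6).

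The tools are classical. The contracted parabolic and the subgroups used in §5 are due to Deligne [De]. Proposition 6 is a form of the formulas of Casselman [Ca] and Clozel [Cl], and its last step is Jacquet's lemma. Lemma 7 is van Dijk's formula [vD]. The change of variables on $N$ is Harish-Chandra's. Kazhdan and Varshavsky [KV] treat $r_P$ over $\mathbb C$ by related geometric methods. A decomposition of $\bar H(G)$ of the above shape was first obtained in [He2, Theorem C].

We prove everything we need from this list. Apart from Haar measure, Jordan decomposition and the theory of tori, we use the following textbook facts.

**(S1)** [Bo, §§20–21], [Sp, Chapters 13 and 15]. An $F$-cocharacter $\lambda$ defines a parabolic subgroup $P(\lambda)$ with Levi factor the centralizer $M(\lambda)$. Its unipotent radical is $\{u:\lim_{z\to0}\lambda(z)u\lambda(z)^{-1}=1\}$. The Lie algebras of these three groups are the parts of $\mathfrak g$ of weight $\ge0$, $=0$ and $>0$. Every pair consisting of a parabolic subgroup and a Levi factor over $F$ arises in this way. It is $G$-conjugate to exactly one standard pair $(P,M)$, whose stabilizer is $M$. Parabolic and Levi subgroups containing a given maximal torus are determined by their roots. The set $NMN^-$ is open in $G$.

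**(S2)** [Ig, Chapters 2 and 7]. A map of $F$-analytic manifolds with invertible differential is a local isomorphism, and it scales measure by the absolute value of its Jacobian.

## 2. Conventions

Normalize the Haar measures on $G$, $M$ and $N$ so that open pro-$p$ subgroups have volume in $p^{\mathbb Z}$. Give $G/M$ the quotient measure. The letter $J$ always denotes an open pro-$p$ subgroup of $G$, so that
$$\operatorname{vol}(JM/M)=\operatorname{vol}(J)/\operatorname{vol}(J\cap M)\in p^{\mathbb Z}.$$
Integrals of locally constant, compactly supported functions are finite sums with coefficients in $\mathbb Z[1/p]$. They therefore make sense for functions with values in any $\Lambda$-module. When $\operatorname{vol}(X)\in p^{\mathbb Z}$, put $e_X=1_X/\operatorname{vol}(X)$.

For $y\in P$ let $\delta(y)=|\det(\operatorname{Ad}y\mid\mathfrak n)|$. In the coordinates $y=mn$, the measure $dy=dm\,dn$ is left invariant, and $d(y^{-1})=\delta(y)\,dy$.

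Write $f^x(g)=f(xgx^{-1})$. The cocenter is the module of coinvariants for this conjugation action. Indeed,
$$[f,f']=\int_G f(x)\,(x*f'-f'*x)\,dx,$$
and $x*f'$ is conjugate to $f'*x$. Conversely, $f^x-f=[x^{-1}*e_J,\ f*x]$ for small $J$.

We write $[f]$ for the class of a function. If $X\subset G$ is open, closed and conjugation invariant, the coinvariants $\bar H(X)$ of $C_c^\infty(X)$ form the direct summand $1_X\bar H(G)$. We use the same notation inside $M$.

**The constant term.** Choose $\beta\in C_c^\infty(G,\mathbb Z[1/p])$ with $\int_P\beta(xy)\,dy=1$ for all $x$. For example, write $G$ as a finite union $\bigsqcup Jx_iP$ and take $\beta=\sum_i 1_{Jx_i}/\operatorname{vol}(x_i^{-1}Jx_i\cap P)$. Define
$$f_N(m)=\int_Nf(mn)\,dn,\qquad r_Pf=\int_G\beta(x)\,[(f^x)_N]\,dx\ \in\bar H(M).$$
The function $\Phi(x)=[(f^x)_N]$ satisfies $\Phi(xy)=\delta(y)^{-1}\Phi(x)$ for $y\in P$. Hence, for another choice $\beta'$,
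$$\int_G\beta\Phi=\iint\beta(x)\beta'(xy)\Phi(x)\,dy\,dx=\iint\beta(xy^{-1})\delta(y)\beta'(x)\Phi(x)\,dy\,dx=\int_G\beta'\Phi .$$
So $r_P$ is independent of $\beta$. Since left translates of $\beta$ are allowed choices, $r_P$ factors through $\bar H(G)$.

To compare with [CH], let $K$ be a compact open subgroup with $G=KP$. The same computation with $1_K$ in place of $\beta'$ gives
$$\operatorname{vol}(K\cap P)\,r_Pf=\int_K[(f^x)_N]\,dx.$$
Multiplied by $\delta^{1/2}$, this is the defining equation [CH, (2.3)] of their map $\bar r_M$. Thus $\bar r_M=\delta^{1/2}r_P$, after adjoining $\sqrt p$ if necessary. Multiplication by this character affects neither vanishing nor membership in $\mathcal K(M)$.

## 3. Deligne's partition

We use two facts of linear algebra. The valuations of the eigenvalues of an invertible matrix are locally constant, by continuity of roots. If they are all zero, the positive and negative powers of the matrix are bounded, by the Cayley–Hamilton theorem. Fix a closed embedding $G\subset GL(E)$ of algebraic groups over $F$.

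**Lemma 2.** *For each $g\in G$ there are an integer $k\geq1$ and an $F$-cocharacter $\lambda$ of the Zariski closure of $g^{\mathbb Z}$ with the following property. In every algebraic representation of $G$, the eigenvalues of $g$ on the weight-$i$ space of $\lambda$ have valuation $i/k$.*

*Proof.* Choose $a\ge1$ such that the semisimple part $s$ of $g^a$ is $F$-rational. In characteristic $0$ any $a$ works. In characteristic $p$, a large power of $p$ kills the unipotent part of $g$. After replacing $a$ by a multiple, the Zariski closure $T$ of $s^{\mathbb Z}$ is connected, so it is an $F$-torus. It lies in the closure of $g^{\mathbb Z}$.

The homomorphism $X^*(T)\to\mathbb Q$, $\chi\mapsto\operatorname{val}\chi(s)$, is Galois invariant. Its product with some integer $b\ge1$ is integer valued, and so is an $F$-cocharacter $\lambda$ of $T$. Take $k=ab$. ∎

Applied to $E$, this property shows that $g$ determines the rational cocharacter $\lambda/k$. So the pair
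$$(P_g,M_g)=(P(\lambda),M(\lambda))$$
depends only on $g$, and it is equivariant under conjugation.

**Lemma 3.** *The sets $M^{\rm rig}$ and $M^+$ are open and closed in $M$. For $m\in M$:*

1. *$m\in M^{\rm rig}$ if and only if its cocharacter $\lambda$ is central in $M$.*
2. *$m\in M^+$ if and only if $(P_m,M_m)=(P,M)$. In that case the eigenvalues of $\operatorname{Ad}m$ on $\mathfrak n^-$ have absolute value $>1$, and $m^tum^{-t}\to1$ as $t\to+\infty$ for every $u\in N$.*

*Proof.* If $m\in M^{\rm rig}$, the eigenvalues of $\operatorname{Ad}m$ on $\mathfrak m$ have valuation $0$. This condition says that $\lambda$ acts trivially on $\mathfrak m$, that is, $\lambda$ is central in $M$. Conversely, the eigenvalues of $m^k\lambda(\varpi)^{-1}$ on $E$ have valuation $0$, so this element lies in a compact subgroup. If $\lambda$ is central, it follows that $m\in M^{\rm rig}$.

This proves (1). It also shows that $M^{\rm rig}$ and $M^+$ are defined by valuations of eigenvalues, so they are open and closed.

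Now $m\in M^+$ if and only if the weights of $\lambda$ are zero on $\mathfrak m$ and positive on $\mathfrak n$. Comparing roots for a maximal torus of $M$ containing the image of $\lambda$, we see that this is equivalent to $(P(\lambda),M(\lambda))=(P,M)$. The weights on $\mathfrak n^-$ are then negative. Finally, $u-1$ lies in the positive-weight part of $\operatorname{End}E$. There conjugation by $m$ has eigenvalues of absolute value $<1$. ∎

Let $G_P$ be the set of conjugates of elements of $M^+$. In particular $G_G=G^{\rm rig}$. Let $G\times^MM^+$ be the quotient of $G\times M^+$ by $(xh,m)\sim(x,hmh^{-1})$ for $h\in M$. It is an analytic fibre bundle over $G/M$.

**Lemma 4.** *The sets $G_P$ form a finite partition of $G$ into open and closed subsets. The map*
$$G\times^MM^+\to G_P,\qquad(x,m)\mapsto xmx^{-1},$$
*is an analytic isomorphism whose Jacobian has absolute value $\delta(m)^{-1}$.*

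*Proof.* Let $g\in G$. By (S1), there are a unique standard $P$ and a unique coset $xM$ with $(P_g,M_g)=x(P,M)x^{-1}$. Since $g\in M_g$, Lemma 3 shows that this equation is equivalent to $x^{-1}gx\in M^+$. So the $G_P$ partition $G$, and the map is bijective.

By equivariance it suffices to compute the differential at $(1,m)$. After left translation by $m^{-1}$ it is
$$(\mathfrak n\oplus\mathfrak n^-)\oplus\mathfrak m\to\mathfrak g,\qquad(X,Y)\mapsto(\operatorname{Ad}m^{-1}-1)X+Y.$$
The eigenvalues of $\operatorname{Ad}m^{-1}$ have absolute value $>1$ on $\mathfrak n$ and $<1$ on $\mathfrak n^-$. So the determinant has absolute value $\delta(m)^{-1}$. By (S2), the map is an isomorphism onto an open set. The members of an open partition are closed. ∎

## 4. Proof of Theorem 1(a)

Put $\rho_Pf=1_{M^+}\,r_Pf$.

**Proposition 5.** *The map $\rho_P$ vanishes on $\bar H(G_Q)$ for $Q\neq P$, and it maps $\bar H(G_P)$ isomorphically onto $\bar H(M^+)$.*

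*Proof.* By Lemma 4 there is a continuous equivariant map $G_P\to G/M$ whose fibre over the base point is $M^+$. For $f\in H(G)$ put
$$Df=\int_{G/M}[f^x|_{M^+}]\,dx\ \in\bar H(M^+).$$
The integrand is locally constant. It is supported on the image of the compact set $\operatorname{supp}f\cap G_P$. Clearly $Df$ depends only on the class of $1_{G_P}f$.

*Step 1: $D:\bar H(G_P)\to\bar H(M^+)$ is an isomorphism.* This is Shapiro's lemma, and we write down the inverse. Given $\varphi\in C_c^\infty(M^+)$, choose $J$ such that $\varphi$ is invariant under conjugation by $J\cap M$. Define $\varphi_J\in C_c^\infty(G_P)$ by
$$\varphi_J(jmj^{-1})=\frac{\varphi(m)}{\operatorname{vol}(JM/M)}\qquad(j\in J,\ m\in M^+),$$
and by zero elsewhere. Then $D\varphi_J=[\varphi]$.

If $J'$ is open and normal in $J$, then $JM/M$ is a disjoint union of translates of $J'M/M$. Their number is a power of $p$, and $\varphi_J$ is the average of the corresponding conjugates of $\varphi_{J'}$. Every open subgroup of $J$ contains such a $J'$, so $[\varphi_J]$ is independent of $J$. Also $(\varphi_J)^h=(\varphi^h)_{h^{-1}Jh}$ for $h\in M$. Hence $[\varphi]\mapsto[\varphi_J]$ is a well-defined linear right inverse of $D$.

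This right inverse is surjective. Indeed, any $f\in C_c^\infty(G_P)$ is invariant under conjugation by some $J$. Cut $f$ into finitely many pieces according to the $J$-orbits on $G/M$. The piece over $JxM/M$ is conjugate to a multiple of $\varphi_{x^{-1}Jx}$, where $\varphi=f^x|_{M^+}$.

*Step 2: $\rho_P=\delta^{-1}D$.* Fix $m\in M^+$ and define $\psi:N\to N$ by $\psi(n)=nmn^{-1}m^{-1}$. Since $m$ contracts $N$, the map $\psi$ is bijective, with inverse given by the convergent product
$$u\mapsto u\,(mum^{-1})\,(m^2um^{-2})\cdots.$$
We have $\psi(nv)=n\,\psi(v)\,mn^{-1}m^{-1}$, and $N$ is unimodular. So the absolute value of the Jacobian of $\psi$ is constant, equal to $|\det(1-\operatorname{Ad}m\mid\mathfrak n)|=1$. Therefore
$$\int_Nf(nmn^{-1})\,dn=\int_Nf(um)\,du=\delta(m)f_N(m).$$
Applying this to each $f^x$ gives
$$\delta\cdot\rho_Pf=\int_G\beta(x)\int_N[f^{xn}|_{M^+}]\,dn\,dx=Df.$$
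The last equality is integration in stages:
$$\int_G\beta(x)\int_N\Psi(xn)\,dn\,dx=\int_{G/M}\Psi .$$
To check it, write $\Psi(x)=\int_M\alpha(xh)\,dh$ with $\alpha$ locally constant and compactly supported. Both sides then equal $\int_G\alpha$. ∎

*Proof of Theorem 1(a).* For $P\neq G$ we have $\rho_P(1_{G_P}f)=\rho_Pf=0$, so $1_{G_P}f=0$. Hence $f=\sum_P1_{G_P}f=1_{G^{\rm rig}}f$. ∎

## 5. Two trace formulas

From now on $\Lambda$ is a field. We write $V_N$ for the unnormalized Jacquet module of $V$, that is, its space of $N$-coinvariants.

**Proposition 6.** *If $V$ is an admissible representation of $G$, then each $V_N$ is admissible, and*
$$\operatorname{tr}(f,V)=\sum_P\operatorname{tr}(\rho_Pf,V_N)\qquad(f\in\bar H(G)).$$

*Proof.* By Proposition 5 we may fix $P$ and assume $f\in\bar H(G_P)$. We construct a spanning set of $\bar H(G_P)$ and check the formula on it.

*Step 1: subgroups adapted to an element.* Let $m\in M^+$, with $\lambda$ and $k$ as in Lemma 2. Put $c=|\varpi|^{1/k}$, and let $E=\bigoplus E_i$ be the weight decomposition. The powers of $\varpi^{-i}m^k$ are bounded on $E_i$. So, starting from any ultrametric norm $\|\cdot\|_0$, the formula
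$$\|v\|=\sup_{t\in\mathbb Z}c^{-it}\|m^tv\|_0$$
defines a norm on $E_i$ with $\|mv\|=c^i\|v\|$. Give $E$ the maximum of these norms. The operator norm on $\operatorname{End}E$ is then the maximum of the norms of the blocks. Conjugation by $m$ multiplies the norm of a block $E_j\to E_i$ by $c^{i-j}$.

For small $\varepsilon>0$, consider the open pro-$p$ subgroup $J=\{g\in G:\|g-1\|\le\varepsilon\}$. Put
$$J^+=J\cap N,\qquad L=J\cap M,\qquad J^-=J\cap N^-.$$
Take $\varepsilon$ so small that $J\subset NMN^-$ and $mL\subset M^+$. Block Gaussian elimination writes each $g\in J$ as a product of an upper unipotent, a diagonal and a lower unipotent block matrix, each within $\varepsilon$ of $1$. This factorization is unique, so its factors lie in $N$, $M$ and $N^-$. Thus
$$J=J^+LJ^-,\qquad mJ^+m^{-1}\subset J^+,\qquad mLm^{-1}=L,\qquad m^{-1}J^-m\subset J^-.\tag{1}$$
As $t\to+\infty$, the groups $m^{-t}J^+m^t$ exhaust $N$, and the groups $m^{-t}J^-m^t$ shrink to $1$.

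The group $L$ acts by isometries on each $E_i$. So all these statements remain true if we replace $m$ by any element of $mL$ and decrease $\varepsilon$, keeping the same norm. The resulting cosets span $C_c^\infty(mL)$. Hence the functions $e_{mL}$, for all the pairs $(m,J)$ so obtained, span $C_c^\infty(M^+)$.

*Step 2: $e_{JmJ}$ is supported on $G_P$, and $\rho_Pe_{JmJ}=[e_{mL}]$.* Let $X\subset JmJ$ be the union of the $J$-conjugates of $mL$. By Lemma 4 it is compact and open, with real volume
$$\delta(m)^{-1}\operatorname{vol}(JM/M)\operatorname{vol}(L)=\delta(m)^{-1}\operatorname{vol}(J).$$
By (1), $JmJ=J^+mJ$ consists of $[J^+:mJ^+m^{-1}]=\delta(m)^{-1}$ cosets of $J$. So $JmJ\setminus X$ is open of volume zero, and therefore empty.

In the notation of §4, this says that $e_{JmJ}=\delta(m)\,(e_{mL})_J$. The claim follows from $\rho_P=\delta^{-1}D$. By Step 1 and Proposition 5, the classes $[e_{JmJ}]$ span $\bar H(G_P)$.

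*Step 3: $\operatorname{tr}(e_{JmJ},V)=\operatorname{tr}(e_{mL},V_N)$.* The left side is the trace of $T=e_Jm$ on $V^J$. Consider the projection $q:V^J\to(V_N)^L$.

If a vector $v$ is fixed by $LJ^-$, then $e_Jv=e_{J^+}v$ by (1). This element of $V^J$ has the same image in $V_N$ as $v$. Using (1) again, we get for $v\in V^J$ and $t\ge1$
$$T^tv=e_{J^+}m^tv=m^t\,e_{m^{-t}J^+m^t}\,v .$$
Hence $qT=mq$. A vector in $\ker q$ is a finite sum $\sum(n_iv_i-v_i)$ with $n_i\in N$. It is killed by $T^t$ as soon as $m^{-t}J^+m^t$ contains all the $n_i$. So $T$ is nilpotent on $\ker q$.

The image of $q$ is finite-dimensional and stable under $m$, hence also under $m^{-1}$. Given $w\in(V_N)^L$, lift it to $v\in V^L$. For large $t$ the vector $m^tv$ is fixed by $LJ^-$. So $m^tw$ lies in the image of $q$, and therefore so does $w$.

Thus $q$ is onto, and $\operatorname{tr}(T,V^J)=\operatorname{tr}(m,(V_N)^L)$, as required.

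Finally, $M^+$ is nonempty: it contains $\lambda(\varpi)$ for any $\lambda$ defining $(P,M)$. Since $L$ can be taken arbitrarily small, the surjectivity of $q$ shows that $V_N$ is admissible. ∎

**Lemma 7.** *Let $(\sigma,W)$ be an admissible representation of $M$, and let $I=\operatorname{Ind}_P^G\sigma$ be its unnormalized parabolic induction. Then $\operatorname{tr}(f,I)=\operatorname{tr}(r_Pf,\sigma)$.*

*Proof.* The space $I$ consists of the locally constant $\phi:G\to W$ with $\phi(yg)=\sigma(y)\phi(g)$ for $y\in P$. It is admissible because $P\backslash G$ is compact. In the formula
$$(f\phi)(h)=\int_Gf(h^{-1}g)\phi(g)\,dg,$$
insert $1=\int_P\beta(g^{-1}y)\,dy$ and substitute $g=yx^{-1}$. This shows that $f$ acts as $\int_G\beta(x)B_xA_x\,dx$, where $A_x:I\to W$ and $B_x:W\to I$ are given by
$$A_x\phi=\phi(x^{-1}),\qquad(B_xw)(h)=\int_Pf(h^{-1}yx^{-1})\,\sigma(y)w\,dy .$$
If $f$ is $J$-biinvariant, each $B_x$ takes values in the finite-dimensional space $I^J$, and on $I^J$ the integral is a finite sum. The lemma follows because $\operatorname{tr}(B_xA_x)=\operatorname{tr}(A_xB_x)$ and $A_xB_x=\sigma((f^x)_N)$. ∎

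## 6. Proof of Theorem 1(b)

A class in $\mathcal K(G)$ has trace zero on every admissible representation $V$, irreducible or not. To see this, take a $J$-biinvariant representative and use induction on $\dim V^J$. If $0\neq v\in V^J$, let $V_1$ be the subrepresentation generated by $v$. Let $V_2\subset V_1$ be maximal among subrepresentations not containing $v$. Then $V_1/V_2$ is irreducible, and the induction hypothesis applies to $V_2$ and $V/V_1$.

By Lemma 7, it follows that
$$r_P\,\mathcal K(G)\subset\mathcal K(M).\tag{2}$$

**Lemma 8.** *Suppose that $\Lambda$ is infinite. If $\varphi\in\mathcal K(M)\cap\bar H(M^{\rm rig})$, then $1_{M^+}\varphi\in\mathcal K(M)$.*

*Proof.* Let $\mathfrak n_1,\dots,\mathfrak n_d$ be the weight spaces in $\mathfrak n$ of the maximal split central torus of $M$. Define a locally constant homomorphism
$$\eta:M\to\mathbb Z^d,\qquad\eta(m)=\big(\operatorname{val}\det(\operatorname{Ad}m\mid\mathfrak n_i)\big)_{i}.$$
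If $m\in M^{\rm rig}$, its cocharacter takes values in that torus, by Lemma 3. So all eigenvalues of $\operatorname{Ad}m$ on a given $\mathfrak n_i$ have the same valuation. Hence
$$M^+=M^{\rm rig}\cap\eta^{-1}(\mathbb Z_{>0}^d).$$

Let $\sigma$ be an admissible representation of $M$. For $z\in(\Lambda^\times)^d$, twist $\sigma$ by the character $m\mapsto z^{\eta(m)}$. Then
$$0=\operatorname{tr}(\varphi,\sigma\otimes z^\eta)=\sum_{a\in\mathbb Z^d}z^a\operatorname{tr}(1_{\eta^{-1}(a)}\varphi,\sigma).$$
The right side is a Laurent polynomial in $z$. Since $\Lambda$ is infinite, all its coefficients vanish. Summing them over $a\in\mathbb Z_{>0}^d$ gives $\operatorname{tr}(1_{M^+}\varphi,\sigma)=0$. ∎

*Proof of Theorem 1(b).* We use induction on $\dim G$. Let $P\ne G$, and put $\varphi=r_Pf\in\mathcal K(M)$. By (2), applied to the group $M$, the class $\varphi$ satisfies the hypothesis of (b) for $M$. By induction, $\varphi-1_{M^{\rm rig}}\varphi\in\mathcal K(M)$, and so $1_{M^{\rm rig}}\varphi\in\mathcal K(M)$. Lemma 8 now gives
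$$\rho_Pf=1_{M^+}\varphi\in\mathcal K(M).$$

Thus every term with $P\ne G$ in Proposition 6 vanishes. Since $\rho_Gf=1_{G^{\rm rig}}f$, we obtain
$$\operatorname{tr}(f,V)=\operatorname{tr}(1_{G^{\rm rig}}f,V)$$
for every admissible $V$. ∎
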